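\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Per}{Per}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[A short proof of Kaya's theorem]{A short proof of Kaya's hyperfiniteness theorem for Toeplitz subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kaya's theorem that topological conjugacy is hyperfinite on the Toeplitz subshifts with growing blocks, and hence on those with separated holes. We cut a sequence into words of equal length and record only which of these words coincide. The required finite equivalence relations are defined directly from these records, and the only theorem that the argument uses is that of Curtis, Hedlund and Lyndon.
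\end{abstract}
\maketitle

\section{Introduction}

The difficulty of a classification problem can be measured by coding its objects as points of a standard Borel space and studying the resulting equivalence relation. When this relation is Borel and has countable classes, a basic question is whether it is \textit{hyperfinite}, that is, an increasing union of Borel equivalence relations with finite classes.

For topological conjugacy of arbitrary subshifts the answer is negative, by a theorem of Clemens \cite{Cle}. Much less is known about minimal subshifts. Their conjugacy relation is not smooth \cite{GJS}, even on Toeplitz subshifts \cite{Tho}. Sabok and Tsankov \cite{ST} raised the question of its hyperfiniteness on Toeplitz subshifts, and showed that it is amenable on those with separated holes. Kaya \cite{Kay} then obtained the following result.

\begin{theorem}[Kaya]\label{main}
Over any finite alphabet, topological conjugacy is hyperfinite on the space of Toeplitz subshifts with growing blocks. In particular, it is hyperfinite on the space of Toeplitz subshifts with separated holes.
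\end{theorem}

Yu \cite{Yu} extended this theorem to a larger class. Hyperfiniteness is now also known for generalized Oxtoby subshifts \cite{DP}, for Toeplitz subshifts of rank two \cite{GLPS}, and for minimal subshifts of finite rank \cite{LP}.

Kaya's proof constructs a complete invariant. It uses the maximal equicontinuous factor to find common periods $p$ for conjugate subshifts. It then splits each subshift into pieces that are minimal for the $p$-th power of the shift, selects the pieces in which a filled block is centered at the origin, and estimates how far a conjugacy moves the centers. The selected pieces are compared by a finite version of the Friedman--Stanley jump, and a conjugacy is rebuilt from a match. This gives a Borel reduction to the relation $E_1$, and a theorem of Dougherty, Jackson and Kechris \cite{DJK} yields hyperfiniteness.

We shall prove Theorem \ref{main} without any of these steps. Cut a sequence into consecutive words of length $p$, and call the record of which words are equal its \textit{pattern}. Let $I_p(X)$ be the set of patterns of \textit{all} points of $X$ whose cuts fall at $p$-periodic positions. Conjugate subshifts with long enough filled blocks have the same set $I_p$, and each pattern occurs in only finitely many minimal subshifts. The theorem follows by letting $p$ run through one fixed sequence of integers.

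The two elementary lemmas that we use are earlier observations, restated for patterns and proved here in full. Lemma \ref{slide} corresponds to Claim 2 in \cite[Section 3]{ST}, where it serves an averaging estimate. Lemma \ref{code} comes from one direction of the conjugacy criterion of Downarowicz, Kwiatkowski and Lacroix \cite{DKL}, and versions of it appear in both \cite{ST} and \cite{Kay}. The plan of attaching to each period a set that conjugacies eventually preserve is Kaya's. Our contribution is the choice of $I_p(X)$, which needs no centering, together with the observations that the invariant need not be complete and that the periods need not depend on the subshift.

Section 2 contains the definitions and the passage to a fixed sequence of periods. Section 3 contains the two lemmas, and Section 4 the proof of Theorem \ref{main}. In Section 5 we show that the same argument gives the theorem of Deka and Peng on generalized Oxtoby subshifts.

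\section{Preliminaries}

\subsection{Subshifts and their conjugacy relation}
Fix a finite alphabet $A$, and let $\sigma$ be the shift on $A^{\Z}$, given by $(\sigma x)(i)=x(i+1)$. All intervals are intervals of integers. A \textit{subshift} is an infinite closed set $X\subseteq A^{\Z}$ with $\sigma[X]=X$. It is \textit{minimal} if each of its orbits is dense in it. Thus a minimal subshift has no periodic points, and distinct minimal subshifts are disjoint.

A \textit{conjugacy} $\pi\colon X\to Y$ is a homeomorphism that commutes with $\sigma$. We write $X\cong Y$ if there is one. By the Curtis--Hedlund--Lyndon theorem \cite[Theorem 6.2.9]{LM}, every conjugacy has a \textit{radius}: a number $r\ge 0$ for which there are maps $f,g\colon A^{2r+1}\to A$ with
\[
\pi(x)(i)=f(x[i-r,i+r])\quad\text{and}\quad \pi^{-1}(y)(i)=g(y[i-r,i+r])
\]
for all $x\in X$, $y\in Y$ and $i\in\Z$.

Subshifts are points of the space of compact subsets of $A^{\Z}$ with the Vietoris topology. In this space, meeting a given closed subset of $A^{\Z}$ is a closed condition. For fixed $f$ and $g$, it is also a closed condition on $(X,Y)$ that $f$ and $g$ induce mutually inverse maps between $X$ and $Y$. Hence $\cong$ is Borel.

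\subsection{Skeletons and Toeplitz subshifts}
For $x\in A^{\Z}$ and $p\ge1$, let
\[
\Per_p(x)=\{i\in\Z: x(i+kp)=x(i)\text{ for all }k\in\Z\}.
\]
This set is invariant under translation by $p$, and $\Per_p(x)\subseteq\Per_q(x)$ when $p\mid q$. The integers outside it are the \textit{$p$-holes} of $x$. The maximal nonempty intervals inside it are the \textit{filled $p$-blocks}. Writing a blank at every $p$-hole of $x$ gives its \textit{$p$-skeleton}. We call $p$ an \textit{essential period} of $x$ if the least period of the $p$-skeleton is $p$.

Any two points $x,y$ of a minimal subshift have the same $p$-skeleton up to a shift (cf.\ \cite{Wil}). Indeed, the sequences obtained by filling the blanks in one of the finitely many shifts of the skeleton of $x$ form a closed invariant set, which must contain $y$. So the skeleton of $y$ extends a shift of that of $x$, and by symmetry they have equally many blanks per period.

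A nonperiodic sequence $x$ is \textit{Toeplitz} if $\bigcup_p\Per_p(x)=\Z$. Its orbit closure is minimal, and is called a \textit{Toeplitz subshift}. The \textit{scale} of this subshift is the least common multiple of the essential periods of any of its points. It is a formal product of prime powers in which infinite exponents are allowed.

\subsection{Growing blocks and separated holes}
For a minimal subshift $X$, let $\ell_p(X)$ be the least length of a filled $p$-block of a point of $X$, with $\ell_p(X)=0$ if there is no such block. For $t\ge 1$, let
\[
q_t=(\text{the product of the first $t$ primes})^t.
\]
Let $X$ be a Toeplitz subshift with scale $\mathbf u$. Following \cite{Kay}, the \textit{natural factorization} $(u_i)$ of $\mathbf u$ is the increasing enumeration of the numbers $\gcd(q_t,\mathbf u)$ other than $1$, and $X$ has \textit{growing blocks} if $\ell_{u_i}(X)\to\infty$. It has \textit{separated holes} if the least distance between distinct $u_i$-holes of its points tends to infinity. Filled blocks are the nonempty gaps between consecutive holes, so separated holes imply growing blocks.

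The statement of Theorem \ref{main} presupposes that these classes are standard Borel spaces. The Toeplitz subshifts form a Borel set (see Section 2 of \cite{ST} or \cite{Kay}). The sequences with a given $p$-skeleton form an $F_\sigma$ set, so the finite set of $p$-skeletons occurring in $X$ is a Borel function of $X$. It follows that the scale, the functions $\ell_p$ and both classes are Borel.

The next proposition removes the scale from the problem.

\begin{proposition}\label{fixed}
If a Toeplitz subshift $X$ has growing blocks, then $\ell_{q_t}(X)\to\infty$.
\end{proposition}

\begin{proof}
Let $\mathbf u$ be the scale of $X$, and put $g_t=\gcd(q_t,\mathbf u)$. Given $x\in X$, let $d$ be the least period of its $q_t$-skeleton. Then $d\mid q_t$ and $\Per_d(x)=\Per_{q_t}(x)$, so $d$ is essential. Hence $d\mid g_t\mid q_t$, which gives $\Per_{g_t}(x)=\Per_{q_t}(x)$. The nondecreasing sequence $(g_t)$ is unbounded, since otherwise a Toeplitz point of $X$ would be periodic. Therefore $\ell_{q_t}(X)=\ell_{g_t}(X)\to\infty$.
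\end{proof}

\section{Topological conjugacy and patterns}

The \textit{$p$-pattern} of $x\in A^{\Z}$ is the following equivalence relation on $\Z$:
\[
e_p(x)=\{(k,l)\in\Z^2:\ \sigma^{kp}x\text{ and }\sigma^{lp}x\text{ agree on }[0,p)\}.
\]
The map $e_p\colon A^{\Z}\to 2^{\Z\times\Z}$ is continuous. It is also \textit{finite-to-one}: a pattern has at most $|A|^p$ classes, and a sequence with that pattern is determined by one word of length $p$ for each class.

Both lemmas below rest on the fact that $\sigma^{kp}x$ and $\sigma^{lp}x$ always agree on $\Per_p(x)$.

\begin{lemma}\label{slide}
If $0\in\Per_p(x)$, then $e_p(\sigma x)=e_p(x)$. Consequently, for any $x$, the pattern $e_p(\sigma^jx)$ is constant as $j$ ranges over a filled $p$-block of $x$.
\end{lemma}

\begin{proof}
The sequences $\sigma^{kp}x$ and $\sigma^{lp}x$ agree at $0$ and at $p$. So they agree on $[0,p)$ if and only if they agree on $[1,p+1)$.
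\end{proof}

\begin{lemma}\label{code}
Let $\pi\colon X\to Y$ be a conjugacy of radius $r$, let $x\in X$, and put $y=\pi(x)$. If $[-2r,2r]\subseteq\Per_p(x)$, then $[-r,r]\subseteq\Per_p(y)$ and $e_p(y)=e_p(x)$.
\end{lemma}

\begin{proof}
All the sequences $\sigma^{kp}x$ agree on $[-2r,2r]$, so their images $\sigma^{kp}y$ all agree on $[-r,r]$. This is the first assertion.

Suppose that $\sigma^{kp}x$ and $\sigma^{lp}x$ agree on $[0,p)$. Since $\Per_p(x)$ contains $[-r,r]$ and its translate by $p$, they agree on $[-r,p+r)$. Hence $\sigma^{kp}y$ and $\sigma^{lp}y$ agree on $[0,p)$. Thus $e_p(x)\subseteq e_p(y)$. Since $\Per_p(y)$ also contains $[-r,r]$, the same argument with $\pi^{-1}$ gives the reverse inclusion.
\end{proof}

\section{Proof of the main result}

For a subshift $X$ and $p\ge1$, let
\[
I_p(X)=\{e_p(x): x\in X\text{ and }0\in\Per_p(x)\}.
\]
The condition $0\in\Per_p(x)$ is closed, so $I_p(X)$ is compact.

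\begin{theorem}\label{general}
Let $(p_t)$ be any sequence of positive integers, and let $\mathcal C$ be a Borel set of minimal subshifts such that $\ell_{p_t}(X)\to\infty$ for every $X\in\mathcal C$. Then topological conjugacy is hyperfinite on $\mathcal C$.
\end{theorem}

\begin{proof}
Define equivalence relations $F_1\subseteq F_2\subseteq\cdots$ on $\mathcal C$ by
\[
X\mathrel{F_n}Y\iff X\cong Y\ \text{ and }\ I_{p_t}(X)=I_{p_t}(Y)\text{ for all }t\ge n.
\]

\textit{Each $F_n$ is Borel.} The compact set $I_p(X)$ is determined by which of the countably many clopen sets $U\subseteq 2^{\Z\times\Z}$ it meets. It meets $U$ exactly when $X$ meets the closed set $\{x: 0\in\Per_p(x),\ e_p(x)\in U\}$, and this is a closed condition on $X$.

\smallskip
\textit{Each $F_n$ has finite classes.} Given $X$, choose $t\ge n$ with $\ell_{p_t}(X)>0$, and then a pattern $e\in I_{p_t}(X)$. Every subshift in the $F_n$-class of $X$ meets the finite set $e_{p_t}^{-1}(e)$. Distinct minimal subshifts are disjoint, so the class is finite.

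\smallskip
\textit{The union of the $F_n$ is conjugacy.} Let $X,Y\in\mathcal C$, and let $\pi\colon X\to Y$ be a conjugacy of radius $r$. Choose $n$ such that $\ell_{p_t}(X)$ and $\ell_{p_t}(Y)$ exceed $4r$ for all $t\ge n$, and let $p=p_t$ for such a $t$. Take $x\in X$ with $0\in\Per_p(x)$. The filled $p$-block of $x$ that contains $0$ also contains an interval $[j-2r,j+2r]$. By Lemma \ref{slide}, and by Lemma \ref{code} applied to $\sigma^jx$,
\[
e_p(x)=e_p(\sigma^jx)=e_p(\pi(\sigma^jx))\in I_p(Y).
\]
So $I_p(X)\subseteq I_p(Y)$, and equality holds by symmetry. Hence $X\mathrel{F_n}Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{fixed}, Theorem \ref{general} applies to both classes with $p_t=q_t$.
\end{proof}

\begin{remark}
Two other forms of the result appear in \cite{Kay}, and both follow. The first is that conjugacy on these classes is Borel reducible to $E_1$, the relation of eventual equality of sequences of reals. Identify $\mathcal C$ with a Borel set of reals; then $X\mapsto(\min[X]_{F_n})_n$ is such a reduction.

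The second allows growing blocks to be defined by any other Borel choice of a factorization $(p_t(X))$ of the scale of $X$. For this we use the classical fact that conjugate Toeplitz subshifts have the same scale \cite{Wil,Dow}. The Borel functions $p_t(X)$ are therefore constant on conjugacy classes, and the proof of Theorem \ref{general} applies verbatim with $p_t(X)$ in place of $p_t$.
\end{remark}

\section{Concluding Remarks}

The argument tolerates short filled blocks, provided that there is a gap between the short lengths and the long ones. For $m\ge0$, let
\[
I_{p,m}(X)=\{e_p(x):x\in X\text{ and }[0,m]\subseteq\Per_p(x)\}.
\]
Let $\pi\colon X\to Y$ be a conjugacy of radius $r$, and suppose that in $X$ every filled $p$-block longer than $m$ is longer than $m+4r$. A block that contains $[0,m]$ then contains an interval $[j-2r,j+m+2r]$. Lemma \ref{slide}, and Lemma \ref{code} applied to $\sigma^jx,\dots,\sigma^{j+m}x$, give $I_{p,m}(X)\subseteq I_{p,m}(Y)$ as before.

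This recovers the theorem of Deka and Peng \cite{DP}. Fix an increasing sequence $(p_t)$ with $p_t\mid p_{t+1}$. A \textit{generalized Oxtoby subshift} for this sequence is the orbit closure $X$ of a nonperiodic $x$ such that $\bigcup_t\Per_{p_t}(x)=\Z$ and, in each interval $[kp_t,(k+1)p_t)$, either all or none of the $p_t$-holes are $p_{t+1}$-holes. The required gap was observed in \cite[Lemma 6.1]{DP}, and can be seen as follows. Let $t$ be so large that $[-2r,2r]\subseteq\Per_{p_t}(x)$. A filled $p_{t+1}$-block longer than $p_t$ contains a $p_t$-hole. Any filled $p_{t+1}$-block with a $p_t$-hole contains the interval $[kp_t,(k+1)p_t)$ around that hole, and hence contains $[kp_t-2r,(k+1)p_t+2r]$. So the sets $I_{p_{t+1},p_t}$ of two conjugate subshifts in this class agree for all large $t$. Moreover, $I_{p_{t+1},p_t}(X)$ is nonempty for infinitely many $t$, because holes of $x$ are filled at infinitely many stages. With these sets in place of $I_{p_t}$, the proof of Theorem \ref{general} shows that conjugacy is hyperfinite on the generalized Oxtoby subshifts for $(p_t)$.

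In an arbitrary Toeplitz subshift the lengths of the filled blocks need not have such gaps. The argument therefore does not settle the question of Sabok and Tsankov, which to our knowledge remains open.

\end{document}
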